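\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{parskip,amsmath,amssymb,amsthm,bm,geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\EA}{\mathcal{E}_{A}}
\newcommand{\EP}{\mathcal{E}_{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Col}{\operatorname{Col}}

\begin{document}
\title{Expert Incentives under Undetectable Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal wants an expert to run a costly experiment and can pay him only
on his report and a noisy signal of the state. \citet{xia2025expert} shows
that she can induce a feasible experiment exactly when the differences between
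its marginal cost vectors lie in the column space of her signal. I give a short
proof. When the condition holds, a contract built from tangent planes works.
When it fails, the expert can lower his cost by a deviation that the signal
cannot detect, and this one deviation defeats every contract. The proof uses
no multipliers, no matrix equations, and no characterization of the expert's
best responses.
\end{abstract}

\section{Introduction}

A contract can discourage only those deviations that show up in the data it is
written on. Consider a lender who hires an analyst to assess a borrower. The
quality of the loan will be unknown for decades, so the fee can depend only on
the analyst's report and on a proxy, such as early repayments. If the proxy
does not distinguish two kinds of borrower, the analyst can stop distinguishing
them too, at no loss of pay. Which research can the lender still buy? Are
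shortcuts of this kind her only obstacle?

Theorem 1 of \citet{xia2025expert} answers the first question. Each posterior
of the target experiment has a vector of marginal costs. A feasible target can
be implemented if and only if the differences between these vectors lie in the
column space of the principal's experiment. Xia's proof attaches multipliers to
Bayes plausibility and stacks the first order conditions into a matrix equation
in the contract and the multipliers. It then applies the solvability criterion
of \citet{baksalary1979}, and converts that criterion into the column space
condition through pseudo-inverses and a change of basis.

This paper proves the theorem, restated as Theorem \ref{thm:imp}, directly.
For sufficiency, pay the agent according to the tangent planes of his cost
function. For necessity, move two of his posteriors in opposite directions
along a vector orthogonal to the column space. His expected pay does not change
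under any contract, so his cost cannot fall. This says that the difference
between the two marginal costs is orthogonal to the vector, which is the
desired condition. The only other step is to rule out posteriors on the
boundary of the simplex. Xia argues that step informally, and I prove it.

The plan is as follows. Sections \ref{sec:lit} and \ref{sec:example} discuss
earlier work and an example. Section \ref{sec:model} sets up the model and
Section \ref{sec:imp} proves the theorem. Section \ref{sec:contracts} recovers
Xia's description of the implementing contracts, and Section
\ref{sec:conclusion} concludes. Appendix \ref{app:general} treats costs that
are not posterior separable. Only Sections \ref{sec:model} and \ref{sec:imp}
and Lemma \ref{lem:boundary} are needed for the main theorem.

\subsection{Related Literature}\label{sec:lit}

The closest paper is \citet{xia2025expert}, to which the model and the
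statements of Theorems \ref{thm:imp} and \ref{thm:contracts} belong. Xia also
offers the perturbation of two posteriors as intuition, equating its marginal
benefit with its marginal cost. I use the same perturbation, but only in
directions where it has no effect on pay. The contract then drops out, and the
perturbation becomes a complete proof of necessity. The role of the column
space in production problems is studied in \citet{xia2025comparisons}.

A second line of work describes optimal learning by multipliers or by a
supporting hyperplane \citep{caplin2022,lipnowski2022}, and applies this to
contracts on the state itself \citep{whitmeyer2022,sharma2025}. One can
shorten Xia's proof by quoting such a description and subtracting the condition
for one report from the condition for another. That route still rests on
characterizing the agent's optimum under an arbitrary contract, a step that the
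proof below omits altogether. My sufficiency argument is the tangent plane
construction of this literature, which goes back to scoring rules
\citep{savage1971}.

The principle that undetectable deviations govern implementability is due to
\citet{hermalin1991} and \citet{rahman2012}. They work with finitely many
actions and obtain contracts by linear programming duality. I borrow the easy
half of the principle, namely that an undetectable deviation must not be
profitable. No duality theorem is needed for the other half, since the contract
can be written down.

\subsection{An Example}\label{sec:example}

Both halves of the proof can be seen in a variant of a three-state example
from \citet{xia2025expert}.

\begin{example}
The prior is uniform over three states. The agent has the entropy cost
$c(\mu)=\sum_n\mu^n\log(3\mu^n)$, with marginal cost vector
$(\log 3\mu^n)_n$. The principal's experiment, with states as rows, is
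\[
\EP=\begin{bmatrix}3/4&1/4\\3/4&1/4\\1/4&3/4\end{bmatrix}.
\]
Its column space consists of the vectors whose first two entries agree.
\end{example}

Suppose she asks for the posteriors $(\frac12,\frac13,\frac16)$ and
$(\frac16,\frac13,\frac12)$, each with probability one half. The agent can move
them in opposite directions along $(1,-1,0)$, to
$(\frac5{12},\frac5{12},\frac16)$ and $(\frac14,\frac14,\frac12)$. The joint
distribution of his report and her signal stays the same, while both posteriors
gain entropy. He is paid the same for less work, whatever the contract.

Suppose instead that she asks for the second pair. Their marginal costs differ
by $(\log\frac35,\log\frac35,\log3)$, which is in the column space. She can
offer a bet on her signal with exactly these expected values, payable on the
second report. Up to a constant, the agent's payoff is then minus the expected
gap between $c$ and its tangent plane at the posterior he reports. Complying
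makes this gap zero, so it is optimal.

\section{Model}\label{sec:model}

\subsection{Preliminaries}

There are $N$ states. Beliefs are vectors in the simplex
$\Delta\Omega\subset\R^N$, with entries $\mu^n$. A belief is \emph{interior} if
all its entries are positive, and the prior $\mu_0$ is interior. Write $e_n$
for the $n$-th unit vector and $\bm1$ for a vector of ones. The principal's
experiment $\EP$ is a nonnegative $N\times M$ matrix with $\EP\bm1=\bm1$. Its
$n$-th row is the distribution of her signal in state $n$, and its column space
is $\Col\EP=\{\EP t:t\in\R^M\}$.

\subsection{Contracting on a Noisy Signal}

The principal's target is an experiment $\EA$ that induces posteriors
$x_1,\dots,x_K$ with probabilities $p_1,\dots,p_K>0$, where
$\sum_kp_kx_k=\mu_0$. A \emph{contract} $T=(T_1,\dots,T_K)$ assigns to each
report $k$ a vector $T_k\in\R^M$ of payments, one for each value of her signal.
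The agent is risk neutral, and his information is independent of her signal
given the state. So report $k$ is worth $\mu\cdot\EP T_k$ to him at belief
$\mu$.

As in \citet{xia2025expert}, the agent chooses an experiment that recommends a
report. A \emph{strategy} is thus a list $\F=(q_k,\mu_k)_{k=1}^K$ of report
probabilities $q_k\ge0$ and beliefs $\mu_k$ with $\sum_kq_k\mu_k=\mu_0$. Its
payoff is
\[
\sum_kq_k\,\mu_k\cdot\EP T_k-C(\F),
\]
where $C$ is the cost of information. Call $\F$ \emph{feasible} if
$C(\F)<\infty$.

\begin{defn}[Implementability]
A contract \emph{implements} $\EA$ if the strategy $(p_k,x_k)_{k=1}^K$ maximizes
the agent's payoff. The target is \emph{implementable} if some contract
implements it.
\end{defn}

Limited liability and participation can be ignored, because both are met by
adding a constant to all payments.

\subsection{Information Cost}

In the main text $C(\F)=\sum_kq_kc(\mu_k)$, where
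$c:\Delta\Omega\to\R\cup\{+\infty\}$ and $0\cdot\infty=0$. When $c(x)$ is
finite, write
\[
d_+c(x;\mu)=\lim_{t\downarrow0}\frac{c(x+t(\mu-x))-c(x)}{t}.
\]
The following are Xia's three assumptions.

\begin{assumption}\label{a:convex}
The function $c$ is convex and lower semi-continuous, with $c(\mu_0)=0$.
\end{assumption}

\begin{assumption}\label{a:smooth}
At each $x$ with $c(x)<\infty$ there is a vector $\nabla c(x)$, possibly with
infinite entries, such that $x\cdot\nabla c(x)=c(x)$ and
$d_+c(x;\mu)=(\mu-x)\cdot\nabla c(x)$ for every belief $\mu$.
\end{assumption}

\begin{assumption}\label{a:steep}
$\|\nabla c(x)\|\to\infty$ as $x$ approaches any belief that is not interior.
\end{assumption}

I use two immediate consequences. First, whenever $\nabla c(x)$ is finite,
convexity gives $c(\mu)-c(x)\ge d_+c(x;\mu)$, that is,
\begin{equation}\label{eq:tangent}
\mu\cdot\nabla c(x)\le c(\mu)\quad\text{for all }\mu,
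\text{ with equality at }\mu=x.
\end{equation}
Second, let $x$ be interior with $c(x)<\infty$. Then $x\cdot\nabla c(x)=c(x)$
forces $\nabla c(x)$ to be finite. If $v\cdot\bm1=0$, then $x+\epsilon v$ is a
belief for small $\epsilon$ of either sign, and Assumption \ref{a:smooth} gives
\begin{equation}\label{eq:expand}
c(x+\epsilon v)=c(x)+\epsilon\,v\cdot\nabla c(x)+o(\epsilon).
\end{equation}

\section{Implementability}\label{sec:imp}

Let $\nabla_k=\nabla c(x_k)$ be the marginal cost at the $k$-th target
posterior.

\begin{thm}[Implementable Experiments; \citealp{xia2025expert}]\label{thm:imp}
Under Assumptions \ref{a:convex}--\ref{a:steep}, $\EA$ is implementable if and
only if $C(\EA)<\infty$ and
\begin{equation}\label{eq:col}
\nabla_j-\nabla_k\in\Col\EP\quad\text{for all }j,k.
\end{equation}
\end{thm}

Since $\Col\EP\subseteq\R^N$, condition \eqref{eq:col} includes the requirement
that each $\nabla_k$ be finite. To interpret it, note that the vectors $v$
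orthogonal to $\Col\EP$ are the changes of belief that leave the predicted
distribution of the principal's signal unchanged. The condition says that, in
any such direction, all target posteriors have the same marginal cost.

Assumption \ref{a:steep} serves only to show that an implementable target has
interior posteriors. It enters through the following standard fact about convex
functions \citep[cf.][Lemma 26.2]{rockafellar1970}, which is proved in a few
lines in Appendix \ref{app:proofs}.

\begin{lem}\label{lem:boundary}
If $x$ is not interior and $c(x)<\infty$, then $d_+c(x;\mu_0)=-\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:imp}]
\emph{Sufficiency.} By \eqref{eq:col}, we can choose $T_k$ with
$\EP T_k=\nabla_k-\nabla_1$. A strategy $(q_k,\mu_k)_k$ then earns
\[
\sum_kq_k\bigl[\mu_k\cdot\nabla_k-c(\mu_k)\bigr]-\mu_0\cdot\nabla_1 .
\]
By \eqref{eq:tangent}, every bracket is at most zero, and every bracket is zero
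at the target. So the target is optimal.

\emph{Necessity.} Let $T$ implement $\EA$. Learning nothing has a finite
payoff, so $C(\EA)<\infty$.

Every $x_k$ is interior. To see this, replace each $x_k$ by
$x_k+t(\mu_0-x_k)$, keeping the probabilities $p_k$. Expected pay is affine in
$t$, and the right derivative of the cost at $t=0$ is
$\sum_kp_k\,d_+c(x_k;\mu_0)$. No term is $+\infty$, since
$d_+c(x_k;\mu_0)\le-c(x_k)$. If some $x_k$ were not interior, the sum would be
$-\infty$ by Lemma \ref{lem:boundary}, and a small $t>0$ would be profitable.

Now fix $j\ne k$ and any $v$ orthogonal to $\Col\EP$. Because $\bm1=\EP\bm1$
lies in $\Col\EP$, we have $v\cdot\bm1=0$. So for small $\epsilon$ of either
sign, the replacement
\begin{equation}\label{eq:deviation}
x_j\mapsto x_j+\frac{\epsilon}{p_j}\,v,\qquad
x_k\mapsto x_k-\frac{\epsilon}{p_k}\,v,
\end{equation}
with everything else fixed, yields a strategy. It changes expected pay by
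$\epsilon\,v\cdot\EP(T_j-T_k)=0$. By \eqref{eq:expand}, it changes the cost by
$\epsilon\,v\cdot(\nabla_j-\nabla_k)+o(\epsilon)$. As the target is optimal,
$v\cdot(\nabla_j-\nabla_k)=0$. Hence
$\nabla_j-\nabla_k\in((\Col\EP)^\perp)^\perp=\Col\EP$.
\end{proof}

The proof also answers the second question in the introduction. Deviation
\eqref{eq:deviation} preserves the joint distribution of report and signal. So
a feasible target with interior posteriors is implementable if and only if no
cheaper strategy generates the same joint distribution.

\section{Implementing Contracts}\label{sec:contracts}

The proof of Theorem \ref{thm:imp} never determines which contracts work. For
cost minimization one does need this, and one further deviation supplies it.

\begin{thm}[Implementing Contracts; \citealp{xia2025expert}]\label{thm:contracts}
Let Assumptions \ref{a:convex}--\ref{a:steep} hold and let $\EA$ be
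implementable. Then $T$ implements $\EA$ if and only if
\begin{equation}\label{eq:contracts}
\EP(T_j-T_k)=\nabla_j-\nabla_k\quad\text{for all }j,k.
\end{equation}
Equivalently, $T_k=\EP^-\nabla_k+Z+W_k$ for some $Z,W_1,\dots,W_K\in\R^M$ with
$\EP W_k=0$ for all $k$, where $\EP^-$ is the pseudo-inverse of $\EP$.
\end{thm}

The deviation shifts a little probability from one report to another within a
single state. \citet{whitmeyer2022} use it to explain the corresponding result
for contractible states. Appendix \ref{app:proofs} has the calculation.

\section{Conclusion}\label{sec:conclusion}

The column space condition says that the expert cannot save on costs in any
direction the principal is unable to see. Read this way, necessity takes one
undetectable deviation and sufficiency takes one tangent plane inequality. I
have not revisited Xia's comparison of signals by implementation cost. That
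comparison depends on how strongly deviations show up in the signal, whereas
Theorem \ref{thm:imp} depends only on whether they show up at all.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:boundary}]
Suppose $s=d_+c(x;\mu_0)>-\infty$. For $t\in(0,1)$, the belief
$y_t=(1-t)x+t\mu_0$ is interior and has finite cost, so $h_t=\nabla c(y_t)$ is
finite. Convexity gives $c(y_t)\ge c(x)+ts$, and \eqref{eq:tangent} gives
$x\cdot h_t\le c(x)$. Therefore
\[
t\,\mu_0\cdot h_t=c(y_t)-(1-t)\,x\cdot h_t\ge t\,(c(x)+s),
\]
so $\mu_0\cdot h_t$ is bounded below. By \eqref{eq:expand} at $\mu_0$ and by
\eqref{eq:tangent}, there is a fixed $\delta\in(0,1)$ such that, for all $n$
and $t$,
\[
(1-\delta)\,\mu_0\cdot h_t+\delta h_t^n
\le c\bigl((1-\delta)\mu_0+\delta e_n\bigr)<\infty .
\]
Thus the entries of $h_t$ are bounded above, while their average with the
positive weights $\mu_0$ is bounded below. So $h_t$ stays bounded as $y_t\to x$,
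contrary to Assumption \ref{a:steep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contracts}]
If \eqref{eq:contracts} holds, the sufficiency argument for Theorem
\ref{thm:imp} applies with the constant $\mu_0\cdot(\EP T_1-\nabla_1)$ in place
of $-\mu_0\cdot\nabla_1$.

Conversely, let $T$ implement $\EA$, so that all $x_k$ are interior. Fix
$j\ne k$ and a state $n$. Add a small $\epsilon$, of either sign, to the joint
probability of state $n$ and report $j$, and subtract it from that of state $n$
and report $k$. Report $j$ now has probability $p_j+\epsilon$ and posterior
$x_j+\frac{\epsilon}{p_j+\epsilon}(e_n-x_j)$. By \eqref{eq:expand} and
$x_j\cdot\nabla_j=c(x_j)$, its contribution to the cost is
$p_jc(x_j)+\epsilon\nabla_j^n+o(\epsilon)$. The same formula with $-\epsilon$
applies to $k$. The payoff therefore changes by
\[
\epsilon\,e_n\cdot\bigl[\EP(T_j-T_k)-(\nabla_j-\nabla_k)\bigr]+o(\epsilon),
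\]
and optimality gives \eqref{eq:contracts}.

Finally, $\EP\EP^-$ fixes $\Col\EP$, which contains every $\nabla_j-\nabla_k$.
So \eqref{eq:contracts} says that the vectors $T_k-\EP^-\nabla_k$ all have the
same image under $\EP$. This is the stated decomposition.
\end{proof}

\section{General Cost Functions}\label{app:general}

Appendix B of \citet{xia2025expert} extends Theorem \ref{thm:imp} beyond
posterior separability, by quoting a linearization lemma of
\citet{georgiadis2024}. Here I show that the contract and the deviation of
Section \ref{sec:imp} give the extension directly. The device of mixing two
strategies and pooling by report also appears in \citet{lipnowski2022}.

\subsection{Assumptions}

Let $C$ map Bayes plausible distributions of posteriors to $[0,\infty]$. The
cost of a strategy is the cost of its distribution of posteriors. Let
$d_+C(\E;\F)$ be the right derivative of $C((1-t)\E+t\F)$ at $t=0$, and let
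$\underline\E$ be the uninformative experiment. Xia's hypotheses are as follows.

\begin{assumption}\label{a:general}
The cost $C$ is convex, lower semi-continuous and Blackwell monotone, with
$C(\underline\E)=0$. For each feasible $\E$:
\begin{enumerate}
\item[(i)] there is a function $c_\E$ with $\int c_\E\,d\E$ finite and
$d_+C(\E;\F)=\int c_\E\,d(\F-\E)$ for all feasible $\F$;
\item[(ii)] $c_\E$ has a derivative, in the sense of Assumption \ref{a:smooth},
at each posterior that $\E$ induces;
\item[(iii)] if $\E$ induces a posterior that is not interior, then
$d_+C(\E;\underline\E)=-\infty$.
\end{enumerate}
\end{assumption}

Necessity also requires that the agent be able to move his posteriors a little.
Xia does not state this, but Example \ref{ex:counter} shows that the extension
is false without some such condition.

\begin{assumption}\label{a:local}
If $\EA$ is feasible and its posteriors are interior, then every strategy with
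the same report probabilities and sufficiently close posteriors is feasible.
\end{assumption}

This is automatic if all finite experiments with interior posteriors have
finite cost.

\subsection{Results}

For a feasible target, write $c=c_{\EA}$ and $\nabla_k=\nabla c(x_k)$. This
function need not be convex.

\begin{thm}[General Costs]\label{thm:general}
Under Assumption \ref{a:general}, a feasible $\EA$ satisfying \eqref{eq:col} is
implementable. Under Assumptions \ref{a:general} and \ref{a:local}, every
implementable $\EA$ is feasible and satisfies \eqref{eq:col}.
\end{thm}

\begin{proof}
An implementable target is feasible, as before, so assume $C(\EA)<\infty$
throughout. Let $B$ denote expected pay. Given a feasible strategy
$\F=(q_k,\mu_k)_k$ and $t\in(0,1)$, let $\F_t$ follow $\F$ with probability $t$
and $\EA$ otherwise, retaining only the report. Its probabilities and
posteriors are
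\[
r_k=(1-t)p_k+tq_k,\qquad z_k=x_k+\frac{tq_k}{r_k}(\mu_k-x_k).
\]
We have $B(\F_t)=(1-t)B(\EA)+tB(\F)$. Monotonicity and convexity give
\begin{equation}\label{eq:pool}
C(\F_t)\le C\bigl((1-t)\EA+t\F\bigr)\le(1-t)C(\EA)+tC(\F).
\end{equation}

\emph{Sufficiency.} Again choose $\EP T_k=\nabla_k-\nabla_1$. By (ii),
$r_kc(z_k)=r_kz_k\cdot\nabla_k+o(t)$. Using \eqref{eq:pool}, then convexity,
then (i),
\begin{align*}
t\,[C(\F)-C(\EA)]&\ge C(\F_t)-C(\EA)\ge d_+C(\EA;\F_t)
=\sum_k\bigl[r_kc(z_k)-p_kc(x_k)\bigr]\\
&=t\sum_k(q_k\mu_k-p_kx_k)\cdot\nabla_k+o(t)
=t\,[B(\F)-B(\EA)]+o(t).
\end{align*}
Dividing by $t$ and letting $t\downarrow0$ shows that $\F$ is no better than the
target.

\emph{Necessity.} If $T$ implements $\EA$, then $\F_t$ is not profitable. The
first inequality in \eqref{eq:pool} then gives, as $t\downarrow0$,
\[
B(\F)-B(\EA)\le d_+C(\EA;\F)\quad\text{for every feasible }\F.
\]
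Taking $\F$ uninformative and using (iii) shows that all $x_k$ are interior.
By (i) and (ii), the $\nabla_k$ are then finite and \eqref{eq:expand} holds at
each $x_k$. Now take $\F$ to be the deviation \eqref{eq:deviation}, which is
feasible by Assumption \ref{a:local}. The left side is zero. By (i), the right
side is $\epsilon\,v\cdot(\nabla_j-\nabla_k)+o(\epsilon)$. So
$v\cdot(\nabla_j-\nabla_k)=0$ for every $v$ orthogonal to $\Col\EP$, which is
\eqref{eq:col}.
\end{proof}

\begin{example}\label{ex:counter}
Take three equally likely states. Let $a=\frac16(1,-1,0)$,
$b=\frac1{12}(1,1,-2)$, and
$S=\{\mu_0+\alpha a+\beta b:|\alpha|+|\beta|\le1\}$, a closed convex set of
interior beliefs. Put $C(\F)=\int\|\mu-\mu_0\|^2\,d\F$ if $\F$ is supported on
$S$, and $C(\F)=\infty$ otherwise. Assumption \ref{a:general} holds with
$c_\E(\mu)=\|\mu-\mu_0\|^2$.

Let $\EP$ reveal only whether the state is the first one, and let $\EA$ induce
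$x_\pm=\mu_0\pm a$ with equal probability. Pay $\pm\frac43$ for report $\pm$ in
the first state and $\mp\frac23$ otherwise. At the belief
$\mu_0+\alpha a+\beta b\in S$, the better report yields a net payoff of
\[
\Bigl|\frac\alpha3+\frac\beta6\Bigr|-\frac{\alpha^2}{18}-\frac{\beta^2}{24}
\le\frac16+\frac{|\alpha|}6-\frac{\alpha^2}{18}\le\frac5{18}.
\]
The target attains $\frac5{18}$, so it is implemented. Yet
$\nabla_+-\nabla_-=4a$ is not in $\Col\EP$, because its last two entries differ.
The cheaper undetectable deviation would take the agent outside $S$.
\end{example}

\end{document}
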